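\documentclass[prl,twocolumn,amsmath]{revtex4-2}
\begin{document}

\title{Head-on collisions and the impurity limited low temperature resistivity of two dimensional electron layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the low temperature resistivity of an interacting two dimensional electron layer in the ballistic regime, treating each impurity exactly and summing all leading logarithms of the electron-electron interaction. The linear law of the screening theory, and of its Fermi liquid extension, is incomplete. Head-on collisions in the wake of each impurity add a negative logarithmic term, absent in the Born approximation, which competes with screening. For short range repulsion the sum tends to a $T/\ln(T_F/T)$ law whose coefficient is independent of the interaction strength. For $s$-wave impurities this law is metallic only if the phase shift is below about $0.29\pi$. The new term also gives a positive logarithmic magnetoresistance in very weak fields.
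\end{abstract}

\maketitle

The resistivity $\rho$ of clean, dilute two dimensional (2D) electron layers falls steeply on cooling \cite{krav}. Das Sarma and Hwang \cite{dsh} attributed this to the temperature dependent screening of charged impurities, which gives $\rho=\rho_0(1+Ct)$ with $C>0$ at small $t=T/T_F$. Their calculation treats the impurities in the Born approximation and omits inelastic electron-electron collisions, which they conjectured would not matter qualitatively. In this Letter we remove both approximations at low temperature. The two omitted effects together produce a term that can reverse the sign of $d\rho/dT$. In the simplest case, with an $s$-wave phase shift $\delta$, a weak contact repulsion, and a spin-valley degeneracy $g$, our result tends to
\begin{equation}
\frac{\rho(T)}{\rho_0}-1\simeq(g-1)\left(2\cos^2\delta-c\sin^2\delta\right)\frac{t}{\ln(1/t)},
\label{univ}
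\end{equation}
where $c\approx1.19$ is a pure number. We deal only with the degenerate metal, and not with the resistivity maximum or the metal-insulator transition.

We begin with what is known. The linear term in the random phase approximation (RPA) goes back to Refs.~\cite{rpa}. Zala, Narozhny, and Aleiner \cite{zna} identified it with scattering by Friedel oscillations, added exchange, and expressed $C$ through Fermi liquid constants. Gornyi and Mirlin \cite{gm} allowed for disorder of finite range. The coupling that enters $C$ is logarithmically renormalized in the Cooper channel \cite{cooper}, and Stepanov and Skvortsov \cite{ss} found a corresponding $T/\ln T$ term far above a superconducting transition. Lee {\it et al.} \cite{lee} found that collisions leave $C$ unchanged. These works, like the recent study of exchange corrections to screening in Ref.~\cite{ds26}, treat each impurity as weak. Real impurities often are not, since the phase shifts of a screened unit charge add up to $\pm\pi/g$ \cite{sh}. Friedel scattering by a strong obstacle has been treated to first order in the interaction, in one dimension \cite{myg} and for a hard disk \cite{fr}, and we use the same method below.

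The other mechanism we need is due to Nagaev and Ayvazyan \cite{na}. They showed that head-on collisions raise the conductance of a wide classical point contact linearly in $T$, an effect that a weak magnetic field destroys \cite{nk}. For bulk impurities, the effect of collisions near a scatterer has been considered in hydrodynamic and relaxation time models \cite{stokes}. There it is proportional to the collision rate, and hence to $T^2$ up to logarithms. We show that it is in fact of order $T\ln T$ even for atomic scale impurities, and that it enters the same leading logarithmic series as screening. To our knowledge this bulk term, the complete series, and the resulting sign criterion are new.

We make two assumptions, setting $\hbar=k_B=1$.

(1) The impurities have density $N_i$ and a size of order $1/k_F$. They are circular and conserve spin and valley. Their screened phase shifts $\delta_l=\delta_{-l}$, taken at the Fermi level at $T=0$, are arbitrary, with $\sum|\delta_l|<\infty$. They are dilute in the sense that $T\tau\gg1$, where $\tau$ is the elastic lifetime.

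(2) The band is parabolic, with density $n$, Fermi velocity $v$, and density of states $\nu=m/2\pi$ per flavor. The screened interaction $V(q)$ is weak,
\begin{equation}
u(\phi)\equiv\nu V\!\left(2k_F|\sin\tfrac{\phi}{2}|\right)=\sum_j u_je^{ij\phi},\qquad |u|\ll1,
\end{equation}
but its product with $L=\ln(1/t)$ need not be small. We require $1+u_jL>0$, so that no pairing instability intervenes.

We write $r_T=v/T$, $\ell=v\tau$, and $\ell_{ee}\sim r_T/(u^2tL)$ for the inelastic length \cite{gq}. Besides $L$, the problem contains the logarithm
\begin{equation}
\Lambda=\ln\frac{\min(\ell,\ell_{ee})}{r_T}\simeq\min(\ln T\tau,\,L).
\label{Lam}
\end{equation}
We keep every term in $\rho/\rho_0$ of order $tu^{p+1}$ that carries $p$ powers of $L$ or $\Lambda$.

Collisions conserve momentum, so $\rho=N_iF/(n^2e^2v_d)$, where $F$ is the force on one impurity in a liquid drifting with velocity $v_d$. (If $\ell\ll\ell_{ee}$, the mean distribution departs from a drifting Fermi function at order $t$. By the variational property of the Boltzmann equation, this changes $\rho$ only at order $t^2$, up to logarithms.) With $\Delta_l=\delta_l-\delta_{l+1}$ and transport cross section $\sigma_{\rm tr}$, the residual resistivity is
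\begin{equation}
\rho_0=\frac{4sN_i}{ne^2},\qquad s=\frac{k_F\sigma_{\rm tr}}{4}=\sum_{l\ge0}\sin^2\Delta_l .
\label{rho0}
\end{equation}

To identify the terms of order $t$, note that both the force and the impurity potential involve the electron field only at the impurity. The expansion of $F$ in the potential therefore contains only local connected correlation functions of the clean liquid. The two-point function sums to Eq.~(\ref{rho0}). The logarithm in the quasiparticle decay rate does not enter here, because a momentum independent self-energy drops out of a local propagator.

Inserting the connected four-point function adds two propagators of order $\nu$, a vertex $u/\nu$, a momentum conserving $\delta$ function of order $k_F^{-2}$, and an energy integration of order $T$. Its relative size is $u\nu T/k_F^2\sim ut$. A second insertion, or a higher connected function, requires a further energy integration. If that energy is of order $T$, the result is of higher order in $t$. If it is of order $E_F$, the result is a $T$ independent renormalization with no large logarithm. To order $t$ we thus need the two-electron vertex of the clean liquid once, with its four legs attached to the impurity.

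For a circular Fermi surface only the Cooper channel of this vertex produces logarithms \cite{shankar}. When the total momentum $Q$ of the pair is at most of order $T/v$ and its energy is of order $T$, each rung of the ladder multiplies the harmonic $j$ by $-u_jL$. The sum is
\begin{equation}
\bar u(\phi)=\sum_j\frac{u_j}{1+u_jL}\,e^{ij\phi},
\label{run}
\end{equation}
with a retarded remainder of second order in the coupling.

Far from the impurity the four legs are incoming and outgoing radial waves, and terms of two kinds arise. Those containing an interference factor $e^{\pm2ikr}$ are cut off at $r\sim r_T$ by thermal averaging. In them the remainder gains no logarithm, so they are given by Hartree-Fock theory with the coupling $\bar u$. The other terms involve only the intensities of the waves. They extend beyond $r_T$, where they obey the Boltzmann equation. They begin at order $\bar u^2$, but their long range supplies the logarithm $\Lambda$. We evaluate the two kinds in turn.

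For the interference terms we write the partial waves as $(2\pi r)^{-1/2}e^{il\theta}\chi_l$, with
\begin{equation}
\chi_l=e^{-ikr}+R_le^{ikr},\qquad R_l=-i(-1)^le^{2i\delta_l},
\end{equation}
and define
\begin{equation}
\beta_l=(-1)^le^{i(\delta_l+\delta_{l+1})}\sin\Delta_l,\qquad b=\sum_{l\ge0}\beta_l .
\end{equation}
Then $R_l+R_{l+1}=2\beta_l$, $R_l-R_{l+1}=-2i\beta_l\cot\Delta_l$, and $\beta_{-l-1}=\beta_l$. The free amplitudes $R_l^0$ alternate in sign, so the sum of $R_l-R_l^0$ over all $l$ is $2b$.

Since $|R_l|=1$, the impurity changes only the cross term in $|\chi_l|^2$. Integrating it with the weight $f\,dk/2\pi$, where $f$ is the Fermi function, gives the Friedel oscillation per flavor,
\begin{equation}
\delta n(r)=\frac{H(r)}{2\pi^2r^2}\,{\rm Im}\left(b\,e^{2ik_Fr}\right),
\end{equation}
with $H=y/\sinh y$ and $y=2\pi r/r_T$. This oscillation reflects radial waves through the direct amplitude ($\phi=\pi$, all flavors) and the exchange amplitude ($\phi=0$, one flavor). It therefore acts as a potential $U=\lambda\,\delta n/\nu$, where
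\begin{equation}
\lambda=g\,\bar u(\pi)-\bar u(0).
\label{lam}
\end{equation}
The drift also changes the mean field at order $v_d$. That change does not affect $F$, because a static potential takes no net momentum from electrons in equilibrium.

The potential $U$ shifts $\delta_l$ by $-(2v)^{-1}\int U|\chi_l|^2dr$. Averaging over the incident energy with $-f'$ replaces $e^{2ikr}$ by $He^{2ik_Fr}$. We keep the nonoscillating part of the product and subtract its $T=0$ value, which is already contained in $\delta_l$. The remaining shift is
\begin{align}
\eta_l&=-\frac{\lambda\,{\rm Im}(bR_l^*)}{4\pi^2\nu v}\int_0^\infty\frac{H^2-1}{r^2}\,dr\nonumber\\
&=\frac{\lambda t}{2}\,{\rm Im}(bR_l^*),
\end{align}
where we used $\int_0^\infty(\sinh^{-2}y-y^{-2})\,dy=-1$. The integral is dominated by $r\sim r_T$, which justifies both the asymptotic waves and the use of Eq.~(\ref{run}).

It follows that $\eta_l-\eta_{l+1}=\lambda t\cot\Delta_l\,{\rm Re}(b\beta_l^*)$. Multiplying by $\sin2\Delta_l$ and summing gives the change in $s$, and hence
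\begin{equation}
\frac{\delta\rho_{\rm F}}{\rho_0}=2A\lambda t,\qquad
A=\frac1s\,{\rm Re}\sum_{l\ge0}b^*\beta_l\cos^2\Delta_l .
\label{friedel}
\end{equation}
Terms quadratic in $\eta_l$ involve about $(k_Fr_T)^{1/2}$ channels and are of order $t^{3/2}$. For a pure $s$ wave, $A=\cos^2\delta$ and $s=\sin^2\delta$.

We now turn to the intensity terms. Write the deviation from equilibrium as $-f'h$. The uniform drift is $h_0(\theta_p)=k_Fv_d\cos\theta_p$, where $\theta_p$ is the direction of motion, and collisions leave it unchanged. Let $\sigma(\theta)$ be the differential cross section. The excess flux that the impurity emits in the direction $\theta$ is proportional to $\int d\theta'\sigma(\theta-\theta')[h_0(\theta')-h_0(\theta)]=-\sigma_{\rm tr}h_0(\theta)$. At the point $(r,\theta)$ there is therefore a wake
\begin{equation}
h_{\rm w}(\theta_p)=-\frac{\sigma_{\rm tr}}{r}\,h_0(\theta)\,\delta(\theta_p-\theta).
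\label{wake}
\end{equation}

An electron 1 that is heading for the impurity moves exactly against this wake. Its linearized collision integral for the process $1,2\to3,4$ is
\begin{align}
I_1=&-\frac{2\pi}{\nu^2T}\int\frac{d^2p_2\,d^2p_3}{(2\pi)^4}\,w\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\nonumber\\
&\times f_1f_2(1-f_3)(1-f_4)(h_1+h_2-h_3-h_4).
\end{align}
The wake does not contribute to $h_1$. If it enters through $h_3$ or $h_4$, the momentum transfer lies within $T/v$ of $2k_F$. The particle-hole spectral density there is of order $\nu t^{1/2}$, so these terms change $\rho$ only at order $t^{3/2}$.

The $h_2$ term describes a head-on collision, after which the pair can emerge at any angle $\phi$. Summed over the flavor of the partner, its probability factor is
\begin{equation}
w(\phi)=(g-1)\bar u(\phi)^2+\tfrac12\left[\bar u(\phi)-\bar u(\pi-\phi)\right]^2 .
\end{equation}
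For later use, let the angle between ${\bf p}_1$ and ${\bf p}_2$ be $\pi-zt$. Measure energies from the Fermi level and put $X=(\epsilon_1+\epsilon_2)/2T$ and $Y=(\epsilon_1-\epsilon_2)/2T$. The total momentum ${\bf Q}$ has components $2TY/v$ along ${\bf p}_1$ and $2Tz/v$ across it. Since $\epsilon_3-\epsilon_4=v{\bf Q}\cdot\hat{\bf p}_3$, we have
\begin{equation}
Y'\equiv(\epsilon_3-\epsilon_4)/2T=Y\cos\phi+z\sin\phi .
\end{equation}
The four Fermi factors equal $[4(\cosh X+\cosh Y)(\cosh X+\cosh Y')]^{-1}$. Integrating the energy $\delta$ function over $d^2p_3/(2\pi)^2$ leaves $(\nu/2)\int d\phi/2\pi$. Also $d^2p_2/(2\pi)^2=\nu\,d\epsilon_2\,d\theta_2/2\pi$ and $d\epsilon_1d\epsilon_2=2T^2dX\,dY$. Thus
\begin{equation}
\int d\epsilon_1\,I_1=-\frac T2\int d\theta_2\,\Gamma(z)\,h(\theta_2),
\label{kernel}
\end{equation}
where
\begin{align}
\Gamma(z)&=\int_0^{2\pi}\frac{d\phi}{2\pi}\,w(\phi)\,\Phi(\phi,z),\label{Gam}\\
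\Phi(\phi,z)&=\frac12\iint\frac{dX\,dY}{(\cosh X+\cosh Y)(\cosh X+\cosh Y')}.\nonumber
\end{align}
The kernel has height of order $T$ and angular width $t$. The total collision rate depends on its area and is of order $T^2$. The narrow wake, by contrast, samples its height.

We insert Eq.~(\ref{wake}) into Eq.~(\ref{kernel}) and integrate over the time $dr/v$ spent on the incoming ray. Because $h_0(\theta+\pi)=-h_0(\theta)$, the energy averaged distribution arriving from every direction is $h_0$ multiplied by $1-(T\sigma_{\rm tr}/2v)\Gamma(0)\int dr/r$. The force is reduced by the same factor. Using $T\sigma_{\rm tr}/2v=st$, we obtain
\begin{equation}
\frac{\delta\rho_{\rm w}}{\rho_0}=-st\,\Gamma(0)\int\frac{dr}{r}=-s\,\Gamma(0)\,t\Lambda .
\label{headon}
\end{equation}

The upper limit of this integral is the distance $\min(\ell,\ell_{ee})$ over which the two rays are attenuated. Multiply scattered electrons do not extend the logarithm, because $\Gamma(z)$ falls as $1/|z|$ once they leave the cone of opening $t$.

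The lower limit comes from diffraction. With radial waves in place of rays, the same term is proportional to
\begin{equation}
\int\frac{d^2r\,d^2r'}{rr'}\,e^{i(k_1-k_2)(r-r')}\,P({\bf r}-{\bf r}'),
\end{equation}
weighted by smooth functions of the two polar angles. Here $P({\bf R})$ is the Fourier transform of $\int d\phi\,w\,(1-f_3)(1-f_4)$ with respect to ${\bf Q}$. That function is analytic in ${\bf Q}$, varies on the scale $T/v$, and falls as $1/Q$. Hence $P\propto1/R$ for $R\ll r_T$, and $P$ decays exponentially for $R\gg r_T$. At $r\gg r_T$ the two polar angles coincide, the ${\bf R}$ integral sets ${\bf Q}=\pm(k_1-k_2)\hat{\bf r}$, and Eq.~(\ref{headon}) is recovered. At $r\ll r_T$ the integral converges. This establishes the limits used in Eq.~(\ref{Lam}).

Adding Eqs.~(\ref{friedel}) and (\ref{headon}) gives our main result,
\begin{equation}
\frac{\rho(T)}{\rho_0}=1+t\left[\,2A\lambda-s\,\Gamma(0)\,\Lambda\,\right].
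\label{main}
\end{equation}
The impurity enters only through $A$ and $s$, and the interaction only through $\lambda$ and $\Gamma(0)$. The wake term is negative for every interaction. It is of fourth order in the impurity potential, since $\rho_0s\propto\sigma_{\rm tr}^2$, so no Born calculation can contain it. For $\ell\ll\ell_{ee}$ it also gives $\rho$ a term proportional to $N_i\ln N_i$.

The known limits follow by letting $\delta_l\to0$. Then $A\to|b|^2/s=2\pi\sigma(\pi)/\sigma_{\rm tr}$, so the slope is proportional to the backscattering probability, as in Ref.~\cite{gm}. For $A=1$ and $uL\ll1$, Eq.~(\ref{main}) reproduces Eq.~(2.13) of Ref.~\cite{zna}, including its coefficient. For the RPA interaction of a thin layer, $u=x/[g(x+|\sin\frac\phi2|)]$ with $x=q_{TF}/2k_F$, the direct part of $\lambda$ gives the screening slope $C=2x/(1+x)$ \cite{rpa}. For a contact interaction with $uL$ arbitrary, we recover the $T/\ln T$ form of Ref.~\cite{ss}.

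The competition between the two terms is clearest for a constant $u>0$ and $g>1$. Then $\bar u=u/(1+uL)$, $\lambda=(g-1)\bar u$, and $\Gamma(0)=(g-1)c\,\bar u^2$, where $c$ is the average of $\Phi(\phi,0)$ over $\phi$. Equation (\ref{main}) becomes
\begin{equation}
\frac{\rho(T)}{\rho_0}-1=\frac{(g-1)\,ut}{1+uL}\left[\,2A-cs\,\frac{u\Lambda}{1+uL}\,\right].
\label{contact}
\end{equation}

The constant $c$ is easily bounded. The function $\Phi(\phi,0)$ increases as $|\cos\phi|$ decreases. At $\phi=0$ it is $[\int f(1-f)\,d\epsilon/T]^2=1$. At $\phi=\pi/2$ the $Y$ integration gives $\int X\,dX/[\sinh X(1+\cosh X)]=\pi^2/4-1$. Therefore
\begin{equation}
1<c<\pi^2/4-1\approx1.47 .
\label{cb}
\end{equation}
The same integral occurs in Eqs.~(18) and (19) of Ref.~\cite{na}, whose constant $C_0\approx1.87$ gives $c=2C_0/\pi\approx1.19$.

In a clean sample, $\ell\gtrsim\ell_{ee}$, we have $\Lambda=L$. The extra power of the running coupling in the wake term is then compensated by the range of the wake. For $uL\gg1$ the coupling drops out:
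\begin{equation}
\frac{\rho(T)}{\rho_0}-1\simeq(g-1)(2A-cs)\,\frac{t}{\ln(1/t)} .
\label{univ2}
\end{equation}
Here the limit $u\to0$ is taken at fixed $uL$ before $uL$ is made large. Equation (\ref{univ}) is the $s$-wave case.

Since $u\Lambda/(1+uL)<1$, Eq.~(\ref{contact}) also gives a criterion for the whole ballistic range. If $2A\ge cs$, the layer is metallic throughout. If $A\le0$, it has $d\rho/dT<0$ throughout. If $0<2A<cs$, a clean layer has a resistivity minimum at a temperature $T_{\min}$ given by
\begin{equation}
\ln\frac{T_F}{T_{\min}}\simeq\frac1u\,\frac{2A}{cs-2A}.
\end{equation}
This minimum is independent of $N_i$ and is unrelated to localization. For the sign of the low temperature slope, the conjecture of Ref.~\cite{dsh} thus holds at all temperatures in this range only when $2A\ge cs$. For an $s$ wave this means $\tan^2\delta\le2/c$, or $|\delta|\lesssim0.29\pi$.

It is instructive to apply this to a strongly screened unit charge in the plane, for which $u\simeq1/g$. If the $s$ wave exhausts the sum rule, then $|\delta|=\pi/g$. The factor $2A-cs$ equals $1-c/2$ for $g=4$ and $-c$ for $g=2$. By Eq.~(\ref{cb}) alone, an unpolarized Si(100) layer is then metallic, while a spin polarized one is not. In the latter case the Friedel term vanishes and only the wake term survives.

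A weak perpendicular field separates the wake term from the Friedel term. It bends the outgoing and returning paths into two arcs on a common chord. These meet at the angle $\pi-\omega_cr/v$, where $\omega_c$ is the cyclotron frequency, so that $z=\omega_cr/vt$ in Eq.~(\ref{kernel}). For $\ell\ll\ell_{ee}$ each arc is attenuated by $e^{-r/\ell}$. Subtracting the zero field result removes the dependence on the lower cutoff and leaves
\begin{equation}
\frac{\rho(B)-\rho(0)}{\rho_0}=st\int_0^\infty\frac{dz}{z}\,e^{-2z/\alpha}\left[\Gamma(0)-\Gamma(z)\right],
\label{mr}
\end{equation}
with $\alpha=\omega_c\tau/t$. This holds for $\omega_c\ll\min(Tt,1/\tau)$, well below the field $\omega_c\sim Tt^{1/2}$ that affects Friedel scattering \cite{sr}.

The $Y$ integral in $\Phi$ is the overlap of two even, single peaked functions whose centers are $z\tan\phi$ apart. It therefore decreases with $|z|$, and the magnetoresistance is positive and monotonic. It is quadratic for $\alpha\ll1$ and equals $s\Gamma(0)\,t\ln\alpha$ for $\alpha\gg1$. Its logarithmic slope measures the coefficient of the wake term in Eq.~(\ref{main}).

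The limits of the calculation should be kept in mind. Equation (\ref{main}) is an asymptotic result of many-body perturbation theory. At fixed $uL$ it omits terms of order $u^2t\ln(1/u)$ and $t^{3/2}$. It also omits localization, Altshuler-Aronov, and other multiple impurity corrections, which are of order $1/E_F\tau$ up to logarithms and take over at $T\tau\lesssim1$. The hydrodynamic logarithm of Refs.~\cite{stokes} multiplies $t^2$. The limit (\ref{univ2}) requires exponentially low temperatures, so Eq.~(\ref{main}) is the form to compare with data.

The theory is controlled for weak interactions and impurities of any strength. For unit charges in a dilute layer with $g=2$ or $4$, the coupling is only moderately small and $s$-wave dominance is an assumption. Our remarks on silicon are therefore estimates. Remote dopants have $s\ll1$, and the wake term is correspondingly small for them. The kinetic argument leading to Eqs.~(\ref{headon}) and (\ref{mr}) does not rely on weak coupling, provided the exact quasiparticle collision probability is kept inside the integrals in Eq.~(\ref{Gam}).

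In summary, for a 2D metal with dilute impurities of arbitrary strength we find that: (1) inelastic collisions change the resistivity at order $T\ln T$, always lowering it; (2) this term and the Friedel term make up the leading logarithmic series, Eq.~(\ref{main}); (3) for contact repulsion the series tends to a $T/\ln(T_F/T)$ law that is independent of the interaction strength; (4) the sign of that law is set by the impurity phase shifts through $2A-cs$, and a resistivity minimum can occur without localization; (5) the new term can be isolated through a positive magnetoresistance at $\omega_c\tau\sim T/T_F$.

\begin{thebibliography}{99}
\bibitem{krav} S. V. Kravchenko {\it et al.}, Phys. Rev. B {\bf 50}, 8039 (1994); {\bf 51}, 7038 (1995).
\bibitem{dsh} S. Das Sarma and E. H. Hwang, Phys. Rev. Lett. {\bf 83}, 164 (1999); cond-mat/9812216.
\bibitem{rpa} F. Stern, Phys. Rev. Lett. {\bf 44}, 1469 (1980); A. Gold and V. T. Dolgopolov, Phys. Rev. B {\bf 33}, 1076 (1986). For a review see S. Das Sarma and E. H. Hwang, Sci. Rep. {\bf 5}, 16655 (2015).
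\bibitem{zna} G. Zala, B. N. Narozhny, and I. L. Aleiner, Phys. Rev. B {\bf 64}, 214204 (2001); cond-mat/0105406.
\bibitem{gm} I. V. Gornyi and A. D. Mirlin, Phys. Rev. B {\bf 69}, 045313 (2004).
\bibitem{cooper} I. L. Aleiner and K. B. Efetov, Phys. Rev. B {\bf 74}, 075102 (2006); A. V. Chubukov and D. L. Maslov, Phys. Rev. B {\bf 76}, 165111 (2007).
\bibitem{ss} N. A. Stepanov and M. A. Skvortsov, Phys. Rev. B {\bf 97}, 144517 (2018).
\bibitem{lee} W.-R. Lee, A. M. Finkel'stein, K. Michaeli, and G. Schwiete, arXiv:1910.07642.
\bibitem{ds26} S. Das Sarma, arXiv:2610.08309.
\bibitem{sh} F. Stern and W. E. Howard, Phys. Rev. {\bf 163}, 816 (1967).
\bibitem{myg} K. A. Matveev, D. Yue, and L. I. Glazman, Phys. Rev. Lett. {\bf 71}, 3351 (1993).
\bibitem{fr} N. L. Foulk and M. E. Raikh, arXiv:2007.05920.
\bibitem{na} K. E. Nagaev and O. S. Ayvazyan, Phys. Rev. Lett. {\bf 101}, 216807 (2008); arXiv:0807.1319.
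\bibitem{nk} K. E. Nagaev and T. V. Kostyuchenko, arXiv:0909.3497; M. Yu. Melnikov {\it et al.}, arXiv:1202.2952.
\bibitem{stokes} M. Hruska and B. Spivak, Phys. Rev. B {\bf 65}, 033315 (2002); H. Guo, E. Ilseven, G. Falkovich, and L. Levitov, arXiv:1612.09239.
\bibitem{gq} G. F. Giuliani and J. J. Quinn, Phys. Rev. B {\bf 26}, 4421 (1982).
\bibitem{shankar} R. Shankar, Rev. Mod. Phys. {\bf 66}, 129 (1994).
\bibitem{sr} T. A. Sedrakyan and M. E. Raikh, arXiv:0705.4486.
\end{thebibliography}

\end{document}
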